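# THE EXCHANGE OF INTERSECTION AND SUPREMUM IN HIDDEN MARKOV MODELS: A DIRECT PROOF

Claude

*Autonomous unpublished manuscript*

We consider a stationary hidden Markov model whose signal converges to equilibrium in total variation and whose observations have a positive density. A theorem of van Handel [*Ann. Probab.* **37** (2009) 1876–1925] states that the remote future of the signal then adds no information to the observations, and likewise for the remote past. We prove this theorem by a single $L^1$ estimate, obtained by replacing a block of observations with independent noise. The conditional signal process is never constructed, and no zero-two law or coupling theorem is needed. Stability of the filter and weak ergodicity of the conditional signal are recovered as consequences.

## 1. Introduction

Let $(X_n,Y_n)_{n\in\mathbb Z}$ be a stationary hidden Markov model. The signal $(X_n)$ is a Markov chain, and each $Y_n$ is a noisy measurement of $X_n$. Write $\mathcal F^X_J$ and $\mathcal F^Y_J$ for the $\sigma$-fields generated by the two processes on a set of times $J$. Whether the nonlinear filter forgets its initial condition, and whether it has a unique invariant measure with given barycenter, are governed by the identities

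$$
\bigcap_{n\ge0}\mathcal F^Y_{[0,\infty[}\vee\mathcal F^X_{[n,\infty[}=\mathcal F^Y_{[0,\infty[}\qquad\mathbf P\text{-a.s.},\tag{1.1}
$$

$$
\bigcap_{n\ge0}\mathcal F^Y_{]-\infty,0]}\vee\mathcal F^X_{]-\infty,-n]}=\mathcal F^Y_{]-\infty,0]}\qquad\mathbf P\text{-a.s.}\tag{1.2}
$$

Kunita [4] inferred the continuous time form of (1.2) from tail triviality of the signal, by moving the intersection past the supremum. Baxendale, Chigansky and Liptser [1] showed that this step is invalid in general. The fundamental positive result is due to van Handel [9], Theorem 4.2: both identities hold if the signal is ergodic in total variation and the observations are nondegenerate. He later showed that tail triviality cannot replace the first hypothesis [10].

The proof in [9] takes up Sections 2–4 of that paper. It treats the signal, given all the observations, as a Markov chain in a random environment, and develops a zero-two law for such chains. Coupling arguments then show that the conditional and unconditional kernels are equivalent, and remove the observations at negative times. An argument of von Weizsäcker [11] concludes the proof.

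Tong and van Handel extended this approach to bivariate Markov chains in [7]. In [8], Section 3, they gave a second method, which needs no Markov property and is the most direct general one known to us. It still passes through a conditional zero-two law and a comparison of conditional distributions given infinitely many observations. The recent variational proof of filter stability by Mehta [5] concerns finite signal and observation spaces.

Here we prove van Handel's theorem under exactly its original hypotheses. The deepest tool used is the martingale convergence theorem.

1.1. *The method of resampling a block of observations.* Let $A$ belong to the left-hand side of (1.1). Divide time into a past $[0,n]$, a gap of length $k$, and the future beyond the gap. There are two ways to tell whether $A$ occurs. It can be predicted from the signal and observations in the past, with an error that vanishes as $n\to\infty$. It can also be read off exactly from the observations and the future signal.

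Now replace the observations in the gap by independent noise. By nondegeneracy, this is an absolutely continuous change of measure. By stationarity, the law of its density does not depend on $n$. The two descriptions of $A$ therefore still nearly agree when $n$ is large. Next, replace the future by an independent copy, which costs only a mixing coefficient $\beta_k$. The second description now involves nothing but past observations and independent randomness, while the first has not changed. Thus $A$ is determined by the observations up to an error $\beta_k$, and $k$ is arbitrary.

1.2. *Relation to earlier arguments.* The ingredients have precedents. The change of measure is the classical reference probability device of filtering theory. Tong and van Handel [8], Section 3, already use nondegeneracy to remove finitely many observations. Rebeschini and van Handel [6], Section 3.2, decouple a particular lattice model by turning the observations along a cut into independent noise. Comparing a tail event with its forward martingale is standard in proofs of zero-two laws; see [3], [9], Proposition 2.7, and [8], Theorem 2.1.

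What appears to be new is to apply the change of measure to the martingale error itself, on a block of fixed length that moves to infinity. This removes the need for any ergodic theory of the conditional process.

1.3. *Organization of the paper.* Section 2 states the main theorem and contains its entire proof. Section 3 deduces the filter stability and weak ergodicity theorems of [9]. Section 4 examines the use of stationarity. The general theorem on Markov chains in random environments, [9], Theorem 2.3, is neither used nor reproved.

## 2. Exchange of intersection and supremum

2.1. *The setup and main result.* Fix Polish spaces $E$ and $F$, a transition kernel $P$ on $E$ with invariant probability $\pi$, and a probability kernel $\Phi$ from $E$ to $F$. Let $Z_n=(X_n,Y_n)$ be the coordinates on $(E\times F)^{\mathbb Z}$. Under $\mathbf P$, the signal $(X_n)_{n\in\mathbb Z}$ is the stationary chain with kernel $P$ and marginal $\pi$. Given the signal, the $Y_n$ are independent with laws $\Phi(X_n,\cdot)$. We write $\mathbf P^\mu$ for the law of $(Z_n)_{n\ge0}$ when the same model is started from $X_0\sim\mu$.

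For $J\subset\mathbb Z$, put $Z_J=(Z_j)_{j\in J}$ and $\mathcal F_J=\sigma(Z_J)$, and define $Y_J$, $\mathcal F^Y_J$ and $\mathcal F^X_J$ in the same way. We abbreviate $\mathcal F^Y_+=\mathcal F^Y_{[0,\infty[}$. The total variation norm is $\|\mu-\nu\|_{\rm TV}=\sup_{|f|\le1}|\int f\,d\mu-\int f\,d\nu|$. Two $\sigma$-fields are a.s. equal if each set in either one differs from a set in the other by a null set.

The hypotheses are Assumptions 3.1 and 3.2 of [9].

**Assumption 2.1** (Ergodicity). For $\pi$-a.e. $z\in E$, we have $\|P^n(z,\cdot)-\pi\|_{\rm TV}\to0$ as $n\to\infty$.

**Assumption 2.2** (Nondegeneracy). We have $\Phi(z,du)=g(z,u)\varphi(du)$ for every $z\in E$, where $\varphi$ is a probability measure on $F$ and $g:E\times F\to\,]0,\infty[$ is measurable.

**Theorem 2.3** (van Handel [9], Theorem 4.2). *Under Assumptions 2.1 and 2.2, both (1.1) and (1.2) hold.*

2.2. *Two elementary lemmas.* Each assumption is used through one standard fact. The first concerns the coefficients of absolute regularity

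$$
\beta_k=\big\|\operatorname{Law}(Z_{]-\infty,0]},Z_{]k,\infty[})-\operatorname{Law}(Z_{]-\infty,0]})\otimes\operatorname{Law}(Z_{]k,\infty[})\big\|_{\rm TV},
$$

where the laws are taken under $\mathbf P$.

**Lemma 2.4.** *Assumption 2.1 implies that $\beta_k\to0$ as $k\to\infty$.*

*Proof.* The sequence $Z_{]k,\infty[}$ has law $\mathbf P^\pi$. Its conditional law given $Z_{]-\infty,0]}$ is $\mathbf P^\mu$ with $\mu=P^{k+1}(X_0,\cdot)$. Since $\|\mathbf P^\mu-\mathbf P^\pi\|_{\rm TV}\le\|\mu-\pi\|_{\rm TV}$, we obtain

$$
\beta_k\le\int\|P^{k+1}(z,\cdot)-\pi\|_{\rm TV}\,\pi(dz),
$$

which tends to zero by dominated convergence. $\square$

The second fact gives the density that replaces finitely many observations by noise. For a finite set of times $J$, let $\varphi^J$ be the product measure on $F^J$, and set

$$
L_J=\prod_{j\in J}\frac1{g(X_j,Y_j)}.
$$

**Lemma 2.5.** *Let Assumption 2.2 hold, and let $S$ be a measurable function of the signal and of $(Y_j)_{j\notin J}$. For every measurable $\psi\ge0$,*

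$$
\mathbf E\big(L_J\,\psi(S,Y_J)\big)=\mathbf E\int\psi(S,v)\,\varphi^J(dv).
$$

*In particular, $\mathbf E(L_J)=1$. The same holds under any $\mathbf P^\mu$ if $J\subset[0,\infty[$.*

*Proof.* Condition on the signal and on $(Y_j)_{j\notin J}$. Then $Y_J$ has density $\prod_{j\in J}g(X_j,v_j)$ with respect to $\varphi^J$. This density is everywhere positive and finite, so $L_J$ cancels it. $\square$

2.3. *Proof of Theorem 2.3.* The inclusion $\supset$ in (1.1) is clear. For the converse, let $A$ belong to the left-hand side, and let $d$ be the distance in $L^1(\mathbf P)$ from $I_A$ to the closed subspace $L^1(\mathcal F^Y_+)$. We must show that $d=0$.

Put $M_n=\mathbf P(A|\mathcal F_{[0,n]})$. As $A\in\mathcal F_{[0,\infty[}$, martingale convergence gives

$$
\mathbf E|M_n-I_A|\xrightarrow{n\to\infty}0.\tag{2.1}
$$

Fix $n\ge0$ and $k\ge1$, and denote the past, the gap and the future by

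$$
U=Z_{[0,n]},\qquad J=[n+1,n+k],\qquad W=Z_{]n+k,\infty[}.
$$

Since $A\in\mathcal F^Y_+\vee\mathcal F^X_{]n+k,\infty[}=\sigma(Y_{[0,n]},Y_J,W)$, there are measurable functions $f,h$ with values in $[0,1]$ such that a.s.

$$
M_n=f(U),\qquad I_A=h(Y_{[0,n]},Y_J,W).
$$

Let $\lambda$ be the law of $W$, and define the $\mathcal F^Y_{[0,n]}$-measurable random variable

$$
N=\iint h(Y_{[0,n]},v,w)\,\varphi^J(dv)\,\lambda(dw).
$$

Then

$$
\begin{aligned}
\mathbf E|M_n-N|
&\le\mathbf E\iint|f(U)-h(Y_{[0,n]},v,w)|\,\varphi^J(dv)\,\lambda(dw)\\
&\le\mathbf E\int|f(U)-h(Y_{[0,n]},v,W)|\,\varphi^J(dv)+\beta_k\\
&=\mathbf E\big(L_J\,|M_n-I_A|\big)+\beta_k.
\end{aligned}\tag{2.2}
$$

The first step is Jensen's inequality. For the second, note that $Y_{[0,n]}$ is a function of $U$. The two expectations therefore integrate the same $[0,1]$-valued function, against $\operatorname{Law}(U)\otimes\operatorname{Law}(W)$ and $\operatorname{Law}(U,W)$, respectively. By stationarity, these laws are at distance at most $\beta_k$. The third step is Lemma 2.5 with $S=(U,W)$.

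Now $L_J$ has the same law as $L_{[1,k]}$, and $|M_n-I_A|\le1$. Combining (2.2) with $d\le\mathbf E|I_A-M_n|+\mathbf E|M_n-N|$, we find that for every $c>0$,

$$
d\le(1+c)\,\mathbf E|M_n-I_A|+\mathbf E\big(L_{[1,k]}I_{L_{[1,k]}>c}\big)+\beta_k.\tag{2.3}
$$

Let $n\to\infty$, then $c\to\infty$, and finally $k\to\infty$. The three terms vanish in turn, by (2.1), by $\mathbf E(L_{[1,k]})=1$, and by Lemma 2.4. Hence $d=0$, which proves (1.1).

This argument used only three properties of $(Z_n)$: stationarity, $\beta_k\to0$, and the identity of Lemma 2.5. The reversed process $(Z_{-n})$ has all three. The first and third are plainly symmetric in time, and $\beta_k$ is unchanged because reversal followed by a shift interchanges the two blocks in its definition. Thus (1.1) holds for the reversed process, and this is (1.2). $\square$

**Remark 2.6.** The Markov property entered only in Lemma 2.4. The proof therefore applies to any stationary signal for which $\beta_k\to0$; see [8] for earlier non-Markovian results. The continuous time identities, [9], Theorem 6.4, follow from Theorem 2.3 by cutting paths into segments of unit length, exactly as in [9], Section 6.2.

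## 3. Stability of the filter and of the conditional signal

In [9], weak ergodicity of the conditional signal is a step toward Theorem 2.3, and filter stability is a consequence of it. We now derive both from Theorem 2.3. Assumptions 2.1 and 2.2 stand throughout this section.

Let $\mathcal D$ be the set of probability measures $\mu$ on $E$ such that $\|\mu P^n-\pi\|_{\rm TV}\to0$. This set is convex. By Assumption 2.1, it contains $\delta_z$ for $\pi$-a.e. $z$, and hence every $\mu\ll\pi$.

**Theorem 3.1.** *Let $(\mathcal Y_n)$ be a nondecreasing sequence of $\sigma$-fields whose union generates $\mathcal F^Y_+$. For all $\mu,\nu,\gamma\in\mathcal D$,*

$$
\|\mathbf P^\mu(X_n\in\cdot\,|\mathcal Y_n)-\mathbf P^\nu(X_n\in\cdot\,|\mathcal Y_n)\|_{\rm TV}\xrightarrow{n\to\infty}0\qquad\mathbf P^\gamma\text{-a.s.}
$$

3.1. *Equivalence on the tail.* Write $\mathcal G_n=\mathcal F^Y_+\vee\mathcal F^X_{[n,\infty[}$ and $\mathcal G=\bigcap_n\mathcal G_n$. The next lemma is a version of [9], Lemma 3.7, with $\mathcal G$ in place of $\mathcal F^Y_+$. It shows in particular that Theorem 3.1 does not depend on the choice of regular conditional probabilities.

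**Lemma 3.2.** *The measures $\mathbf P^\mu$, $\mu\in\mathcal D$, have the same null sets in $\mathcal G$. Under each of them, $\mathcal G=\mathcal F^Y_+$ a.s.*

*Proof.* Take $\mu,\nu\in\mathcal D$ and $A\in\mathcal G$ with $\mathbf P^\nu(A)=0$. For $n\ge1$, put $J=[0,n-1]$, write $I_A=h(Y_J,Z_{[n,\infty[})$ with $h\ge0$, and define

$$
H=\int h(v,Z_{[n,\infty[})\,\varphi^J(dv).
$$

Lemma 2.5 gives

$$
\mathbf E^\nu(H)=\mathbf E^\nu(L_JI_A)=0,\qquad
\mathbf E^\mu(L_JI_AI_{H=0})=\mathbf E^\mu(HI_{H=0})=0.
$$

As $L_J>0$ and $H$ is a function of $Z_{[n,\infty[}$, it follows that

$$
\mathbf P^\mu(A)\le\mathbf P^\mu(H>0)=\mathbf P^\mu(H>0)-\mathbf P^\nu(H>0)\le\|\mu P^n-\nu P^n\|_{\rm TV}.
$$

Letting $n\to\infty$ proves the first claim.

For any $A\in\mathcal G$, Theorem 2.3 supplies $B\in\mathcal F^Y_+$ with $\mathbf P^\pi(A\triangle B)=0$. Since $A\triangle B\in\mathcal G$, the second claim follows from the first. $\square$

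3.2. *Proof of Theorem 3.1.* We use the Bayes formula and martingale argument of [9], Section 5.1 (see also [2]), together with the averaged prior of [9], Lemma 6.12. Because of Lemma 3.2, singular priors need no separate treatment.

Let $\rho=(\mu+\nu)/2\in\mathcal D$. Then $\mathbf P^\mu$ has density $\Lambda=(d\mu/d\rho)(X_0)\le2$ with respect to $\mathbf P^\rho$. Set

$$
a_n=\mathbf E^\rho(\Lambda|\mathcal G_n),\qquad b_n=\mathbf E^\rho(\Lambda|\mathcal Y_n),\qquad b=\mathbf E^\rho(\Lambda|\mathcal F^Y_+).
$$

By martingale convergence and Lemma 3.2, both $a_n$ and $b_n$ tend to $b$, $\mathbf P^\rho$-a.s. The same lemma shows that $b>0$ a.s., since $b$ is the density of $\mathbf P^\mu$ with respect to $\mathbf P^\rho$ on $\mathcal F^Y_+$.

As $\mathcal Y_n\vee\sigma(X_n)\subset\mathcal G_n$, the Bayes formula yields, for bounded measurable $f$,

$$
b_n\big\{\mathbf E^\mu(f(X_n)|\mathcal Y_n)-\mathbf E^\rho(f(X_n)|\mathcal Y_n)\big\}=\mathbf E^\rho\big((a_n-b_n)f(X_n)\big|\mathcal Y_n\big).
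$$

Take the supremum over $f=2I_C-1$, with $C$ in a countable algebra generating the Borel sets of $E$. For $n\ge m$, we obtain $\mathbf P^\rho$-a.s.

$$
b_n\|\mathbf P^\mu(X_n\in\cdot\,|\mathcal Y_n)-\mathbf P^\rho(X_n\in\cdot\,|\mathcal Y_n)\|_{\rm TV}\le\mathbf E^\rho\Big(\sup_{j\ge m}|a_j-b_j|\,\Big|\,\mathcal Y_n\Big).
$$

The right-hand side vanishes a.s. as $n\to\infty$ and then $m\to\infty$, by martingale and dominated convergence. Since $b_n\to b>0$, the norm tends to zero $\mathbf P^\rho$-a.s.

The same holds with $\nu$ in place of $\mu$, so the triangle inequality proves the theorem under $\mathbf P^\rho$. The event of convergence lies in $\mathcal F^Y_+$, and Lemma 3.2 transfers the result to $\mathbf P^\gamma$. $\square$

3.3. *Consequences.* Let $\Pi_n^\mu=\mathbf P^\mu(X_n\in\cdot\,|\mathcal F^Y_{[0,n]})$ be the filter. For every initial measure, the law of $Y_{[0,n]}$ is equivalent to $\varphi^{[0,n]}$. Thus $\Pi^\mu_n$ is a.s. uniquely defined under every $\mathbf P^\gamma$.

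**Corollary 3.3** ([9], Theorem 5.2). *We have $\|\Pi_n^\mu-\Pi_n^\pi\|_{\rm TV}\to0$ $\mathbf P^\mu$-a.s. if and only if $\mu\in\mathcal D$.*

*Proof.* Sufficiency is Theorem 3.1 with $\mathcal Y_n=\mathcal F^Y_{[0,n]}$. For necessity, put $\sigma_n=\mathbf E^\mu(\Pi_n^\pi)$. If $\pi(C)=0$, then $\Pi^\pi_n(C)=0$ a.s. under $\mathbf P^\pi$, hence also under $\mathbf P^\mu$. Therefore $\sigma_n\ll\pi$, and $\sigma_n\in\mathcal D$. As $\mu P^n=\mathbf E^\mu(\Pi_n^\mu)$,

$$
\limsup_{m\to\infty}\|\mu P^m-\pi\|_{\rm TV}\le\|\mu P^n-\sigma_n\|_{\rm TV}\le\mathbf E^\mu\|\Pi_n^\mu-\Pi_n^\pi\|_{\rm TV}.
$$

The last term tends to zero by dominated convergence. $\square$

Next, write $Y=Y_{\mathbb Z}$, and let $K_n(z,y,\cdot)$ be a regular version of $\mathbf P(X_n\in\cdot\,|X_0=z,Y=y)$. On an extension of the probability space, let $X_0'$ be a conditionally independent copy of $X_0$ given $Y$.

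**Corollary 3.4** ([9], Theorem 3.4). *The conditional signal is weakly ergodic:*

$$
\|K_n(X_0,Y,\cdot)-K_n(X_0',Y,\cdot)\|_{\rm TV}\xrightarrow{n\to\infty}0\qquad\text{a.s.}
$$

*Proof.* The pairs $(X_0,Y)$ and $(X_0',Y)$ have the same law. It is therefore enough to prove, for one version of $K_n$, that

$$
\|K_n(X_0,Y,\cdot)-\mathbf P(X_n\in\cdot\,|\mathcal F^Y_+)\|_{\rm TV}\to0\qquad\mathbf P\text{-a.s.}
$$

Given $X_0=z$, the sequence $Z_{[0,\infty[}$ has law $\mathbf P^{\delta_z}$ and is independent of $Y_{]-\infty,-1]}$. We may thus choose $K_n$ to depend on $y$ only through $y_{[0,\infty[}$. For $B\in\mathcal F^Y_+$ and Borel $C\subset E$, we then have

$$
\mathbf E^{\delta_z}\big(I_BK_n(z,Y,C)\big)=\mathbf P^{\delta_z}(B\cap\{X_n\in C\})\qquad\text{for }\pi\text{-a.e. }z.
$$

Let $B$ and $C$ run through countable generating algebras. It follows that, for $\pi$-a.e. $z$ and all $n$, the kernel $K_n(z,Y,\cdot)$ is a version of $\mathbf P^{\delta_z}(X_n\in\cdot\,|\mathcal F^Y_+)$. Now apply Theorem 3.1 with $\mathcal Y_n=\mathcal F^Y_+$, $\mu=\gamma=\delta_z$ and $\nu=\pi$, and integrate against $\pi(dz)$. $\square$

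## 4. On the role of stationarity

Stationarity served only to make the last two terms of (2.3) independent of the position of the gap. It can be replaced by the corresponding uniformity.

**Proposition 4.1.** *Let $(X_n)_{n\ge0}$ be any process. Given this process, let the $Y_n$ be independent with laws $g_n(X_n,u)\varphi_n(du)$, where $0<g_n<\infty$ and each $\varphi_n$ is a probability measure. Suppose that the variables $\ell_n=1/g_n(X_n,Y_n)$ are uniformly integrable, and that*

$$
\bar\beta_k=\sup_{n\ge0}\big\|\operatorname{Law}(Z_{[0,n]},Z_{]n+k,\infty[})-\operatorname{Law}(Z_{[0,n]})\otimes\operatorname{Law}(Z_{]n+k,\infty[})\big\|_{\rm TV}\xrightarrow{k\to\infty}0.
$$

*Then (1.1) holds.*

*Proof.* The estimate (2.2) holds with $L_J=\prod_{j\in J}\ell_j$, $\varphi^J=\bigotimes_{j\in J}\varphi_j$, and $\bar\beta_k$ in place of $\beta_k$. Given the signal, the $\ell_j$ are independent with mean one. Hence, for $|J|=k$,

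$$
\mathbf E(L_JI_{L_J>c^k})\le\sum_{j\in J}\mathbf E(L_JI_{\ell_j>c})\le k\sup_j\mathbf E(\ell_jI_{\ell_j>c}).
$$

In place of (2.3), we get

$$
d\le(1+c^k)\,\mathbf E|M_n-I_A|+k\sup_j\mathbf E(\ell_jI_{\ell_j>c})+\bar\beta_k.
$$

Taking the same three limits gives $d=0$. $\square$

Uniform integrability cannot be omitted. To see this, we add vanishing noise to the noiseless counterexample in [10], Section 1.1.

**Example 4.2.** All sums in this example are modulo 2. Let $(\xi_n)_{n\ge-1}$ and $(e_n)_{n\ge0}$ be mutually independent bits, with $\mathbf P(\xi_n=1)=1/2$ and $\mathbf P(e_n=1)=2^{-n-1}$. Define

$$
X_n=(\xi_{n-1},\xi_n),\qquad Y_n=\xi_{n-1}+\xi_n+e_n.
$$

Each observation has a positive density, and $\bar\beta_k=0$ for $k\ge1$. By the Borel–Cantelli lemma,

$$
\xi_n+Y_0+\cdots+Y_n=\xi_{-1}+e_0+\cdots+e_n
$$

converges a.s. The left-hand side shows that the limit has a version measurable with respect to $\bigcap_n\mathcal F^Y_+\vee\mathcal F^X_{[n,\infty[}$. The right-hand side shows that it is a fair bit independent of $\mathcal F^Y_+$, because $\xi_{-1}$ is independent of $(\xi_{n-1}+\xi_n,e_n)_{n\ge0}$. Thus (1.1) fails.
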